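\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\RE}{\textnormal{\textsc{RandEdge}}}
\newcommand{\Deg}{\textnormal{\textsc{Degree}}}
\newcommand{\Rec}{\textnormal{\textsc{Recapture}}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof That the Matching Number Characterizes\\
the Query Complexity of Edge Counting\\ and Degree Moment Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph can be inspected only by drawing uniformly random edges and asking for the degrees of their endpoints.
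[Fan and Shin, 2026] determined how many queries it takes to estimate the edge count $m$ and the degree moments $M_s=\sum_v (d_v)^s$ to relative error $\eps$.
The answer depends on the matching number $\nu$, which the algorithm need not know:
\begin{itemize}
\item For $m$, it is $\Theta(\min\{\nu/\eps,\ 1/\eps^2+\sqrt\nu/\eps\})$.
\item For $M_s$ with $s\ge2$, it is $\Theta(\min\{\nu^{1-1/s}/\eps^{2/s},\ \nu^{1-1/(2s-1)}/\eps^{2/(2s-1)}\})$.
\end{itemize}
We give short, self-contained proofs of both upper bounds and both lower bounds, at full strength.
Our algorithms need no search over scales and are analyzed by second moments.
All the lower bounds follow from one fact: the sum of $N$ fair bits cannot be located to within $\sqrt N/12$ while half of the bits are unread.
No Poissonization, Chernoff bound, or distance between distributions is used.
\end{abstract}

\section{Introduction}
How well can the size and the degree moments of a graph be estimated from a few of its edges?
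Let $G=(V,E)$ be a finite simple graph with $n$ vertices, $m>0$ edges, and degrees $d_v$.
Write $W:=2m$ and $M_s:=\sum_{v\in V}(d_v)^s$.

With random edges and endpoint degrees as the only access, Beretta and T\v{e}tek~\cite{BT} estimated $m$ with $O(\sqrt n/\eps)$ queries when $n$ is known, and with an extra $O(\log n/\eps^2)$ expected queries when it is not.
Bhattacharya and Pradhan~\cite{BP} estimated $M_s$ with $O(n^{1-1/s}/\eps^2)$ queries for known $n$.
Fan and Shin~\cite{FS} then settled both problems, with tight bounds in terms of the size $\nu$ of a maximum matching.

To our knowledge, theirs is the only previous proof of these bounds.
It involves three geometric searches, a perturbation analysis of a Poissonized Horvitz--Thompson estimator, and five lower bound constructions, each with its own divergence or total variation calculation.
This paper proves the same theorems by a much shorter route.
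The proofs appear in full in Sections~\ref{sec:edge-upper}--\ref{sec:moment-lower} and use only textbook probability.

\subsection{Problem Definition and Query Model}
We use the \emph{endpoint access} model of~\cite{FS}, which has two kinds of queries.
\begin{itemize}
\item $\RE()$ draws an edge uniformly and independently of the past.
\item $\Deg(v)$ reveals $d_v$, provided that $v$ lies on an edge already drawn.
\end{itemize}
Vertex labels can be compared for equality.
A \emph{fair endpoint sample} is a uniformly random endpoint of a random edge; it equals $v$ with probability $p_v:=d_v/W$.
For $A\subseteq V$, put $w(A):=\sum_{v\in A}d_v$ and $p_A:=w(A)/W$.

An algorithm \emph{$(1\pm\eps)$-estimates} $\theta$ if its output $\widehat\theta$ satisfies $|\widehat\theta-\theta|\le\eps\theta$ with probability at least $2/3$.
It is \emph{advice-free} if its only inputs are $\eps$ and, for moments, $s$.
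We write $\mathcal G_{\le k}$ for the graphs with $m>0$ and $\nu\le k$.

As in~\cite{FS}, the set $C^\star$ of endpoints of a maximum matching plays a central role.
It meets every edge, since otherwise the matching could be extended. Hence
\begin{equation}\label{eq:cover}
|C^\star|=2\nu,\qquad p_{C^\star}\ge1/2 .
\end{equation}

\subsection{Our Results}
For real $k>0$ and $s\ge2$, define
\[
Q_1(k,\eps):=\min\Bigl\{\frac k\eps,\ \frac1{\eps^2}+\frac{\sqrt k}\eps\Bigr\},\qquad
Q_s(k,\eps):=\min\Bigl\{\frac{k^{1-1/s}}{\eps^{2/s}},\ \frac{k^{1-1/(2s-1)}}{\eps^{2/(2s-1)}}\Bigr\}.
\]
The four theorems below are those of Fan and Shin~\cite{FS}; our contribution is their proofs.
Table~\ref{tab:compare} compares the two approaches.
All hidden constants in this paper are absolute, so the dependence on $s$ is explicit.

\begin{table}[t]
\caption{Ingredients of the two proofs.}\label{tab:compare}
\centering\small
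\begin{tabular}{@{}lp{6.1cm}p{5.9cm}@{}}
\toprule
\textbf{Result}&\textbf{Fan and Shin~\cite{FS}}&\textbf{This work}\\
\midrule
Theorem~\ref{thm:edge}&Two interleaved doubling searches; a collision estimator&Two applications of Lemma~\ref{lem:score}\\[2pt]
Theorem~\ref{thm:edge-lb}&Three constructions; KL divergence and total variation&Two constructions; Lemma~\ref{lem:bits}\\[2pt]
Theorem~\ref{thm:moment}&Poissonized estimator; its sensitivity to $W$; a search for $M_s$&An unbiased estimator; sample size read from one edge\\[2pt]
Theorem~\ref{thm:moment-lb}&Two constructions; Poissonization, KL divergence and total variation&One construction; Lemma~\ref{lem:bits}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Estimating the number of edges.}
\begin{theorem}\label{thm:edge}
For $0<\eps\le1$, an advice-free algorithm halts almost surely and $(1\pm\eps)$-estimates $m$ with $O(Q_1(\nu,\eps))$ expected queries.
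\end{theorem}
\begin{theorem}\label{thm:edge-lb}
Let $k\ge2$ be an integer and $0<\eps\le1/48$.
An algorithm that $(1\pm\eps)$-estimates $m$ throughout $\mathcal G_{\le k}$ needs $\Omega(Q_1(k,\eps))$ expected queries in the worst case, even if it is told $k$ and $n$.
\end{theorem}

\paragraph{Estimating degree moments.}
\begin{theorem}\label{thm:moment}
For an integer $s\ge2$ and $0<\eps\le1$, an advice-free algorithm halts almost surely and $(1\pm\eps)$-estimates $M_s$ with $O(s\,Q_s(\nu,\eps))$ expected queries.
\end{theorem}
\begin{theorem}\label{thm:moment-lb}
Let $s,k\ge2$ be integers and $0<\eps\le1/144$.
An algorithm that $(1\pm\eps)$-estimates $M_s$ throughout $\mathcal G_{\le k}$ needs $\Omega(Q_s(k,\eps))$ expected queries in the worst case, even if it is told $k$, $n$, and $m$.
\end{theorem}

\subsection{Technical Overview}
\paragraph{Scores with a known total.}
If a function on the edges has known sum $A$, its value on a random edge has mean $A/m$.
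This remains true if the function is updated after every sample, and the errors of different samples are then orthogonal.
Scoring $1$ for a previously seen endpoint gives the bound $1/\eps^2+\sqrt\nu/\eps$.
A score that equals $1$ on all but $O(\nu^2)$ of the samples gives the bound $\nu/\eps$.

\paragraph{Summing what has been seen.}
For $M_s$, we add up $(d_v)^s$ exactly over a sampled set and estimate only the remainder.
The result is linear in $W$, so substituting an independent unbiased estimate of $W$ creates no bias.
The sample size is read from a single random edge, because the reciprocals of the larger endpoint degrees sum to at most $2\nu$.

\paragraph{Lower bounds from unread bits.}
Instead of comparing two distributions, we use one distribution built from $N$ fair bits, in which the target is an affine function of their sum.
We generate the oracle's answers while reading few bits.
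The unread bits then cause more fluctuation than the algorithm can tolerate.

\subsection{Further Related Work}
\paragraph{Ideas retained from earlier proofs.}
Besides~\eqref{eq:cover}, we take from~\cite{FS} the use of a greedy matching as an approximate cover, the two polynomial bounds on an exponential that produce the two terms of $Q_s$, and the observation that moment estimation needs $W$ only to accuracy $\max\{\eps,q^{-1/2}\}$ when $q$ samples are used.
The gadgets in Sections~\ref{sec:ports} and~\ref{sec:moment-lower} are adapted from theirs.
Matchings of unknown size, used in Section~\ref{sec:matching}, are the graph form given in~\cite{FS} to the hard instances of~\cite{BT}.

\paragraph{Capture--recapture and sampling.}
Algorithm~\ref{alg:recapture} is a weighted form of Schnabel's census~\cite{Schnabel}, stopped after a fixed number of recaptures as in Goodman~\cite{Goodman}.
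Martingale methods for such estimators are well established; see Chao, Yip, and Lin~\cite{CYL}.
Summing over seen items and sampling the rest goes back at least to Raj~\cite{Raj}; Kool, van Hoof, and Welling~\cite{KHW} discuss it under the name \emph{sum-and-sample}.
The fractional matching in Lemma~\ref{lem:scale}, the unread-bits argument for approximate counting, and the rejection-sampled coin in Section~\ref{sec:matching} are folklore.

\paragraph{Weighted sampling.}
Bhattacharya, Mondal, and Pradhan~\cite{BMP} bound the cost of sum and moment estimation in terms of norms of $p$.
Their bounds multiply an inverse norm by $\eps^{-2}$ and do not give Theorems~\ref{thm:edge} and~\ref{thm:moment}.
Braams~\cite{Braams} studies Good--Turing and inverse probability estimators of the total weight from the same kind of data.

\section{Algorithms for Edge Count Estimation}\label{sec:edge-upper}
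Both estimators in this section rest on the following standard martingale calculation.

\begin{lemma}\label{lem:score}
Let $X_1,X_2,\dots$ be independent samples from a distribution on a finite set, and let $T$ be a bounded stopping time.
Let $f_i$ be a real function on that set, determined by $X_1,\dots,X_{i-1}$, and let $\bar f_i$ be its mean under the sampling distribution.
Put $H:=\sum_{i\le T}f_i(X_i)$ and $\bar H:=\sum_{i\le T}\bar f_i$.
Then $\E[H]=\E[\bar H]$ and, for every constant $c$,
\[
\E\bigl[(H-\bar H)^2\bigr]\le\E\Bigl[\sum_{i\le T}(f_i(X_i)-c)^2\Bigr].
\]
\end{lemma}
\begin{proof}
The event $\{i\le T\}$ is determined by $X_1,\dots,X_{i-1}$.
So the terms $\Ind[i\le T](f_i(X_i)-\bar f_i)$ of $H-\bar H$ have mean zero given the past, and are therefore orthogonal.
Given the past, the variance of $f_i(X_i)$ is at most its mean squared distance from $c$.
\end{proof}

\subsection{Estimating Edge Count via Recaptures}
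\begin{algorithm}[ht]
\caption{$\Rec(R)$: estimating $W=2m$}\label{alg:recapture}
\begin{algorithmic}[1]
\Require Endpoint access to $G$; an integer $R\ge1$.
\State $S\gets\varnothing$, $A\gets0$, $H\gets0$.
\While{$H<R$}
\State $A\gets A+w(S)$; draw a fair endpoint sample $X$.
\State If $X\in S$, increment $H$; otherwise query $d_X$ and add $X$ to $S$.
\EndWhile
\State \Return $\widehat W:=A/R$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:recapture}
Algorithm~\ref{alg:recapture} always halts and makes $O(R+\sqrt{\nu R})$ queries in expectation.
Its output is positive and satisfies $\E[\widehat W]=W$ and $\Var[\widehat W]\le W^2/R$.
\end{theorem}
\begin{proof}
The number $T$ of draws is at most $n+R$, and $A>0$ because $S\ne\varnothing$ at the last draw.
Let $f_i$ be the indicator of the set $S$ just before the $i$th draw.
Then $H=R$ and $\bar H=A/W=R\widehat W/W$.
Lemma~\ref{lem:score} with $c=0$ gives $\E[\bar H]=R$ and $\E[(\bar H-R)^2]\le R$, which are the claims about the mean and variance.

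Call $v$ \emph{heavy} if $p_v\ge1/(8\nu)$.
The other vertices of $C^\star$ have total mass at most $1/4$, so by~\eqref{eq:cover} a draw is heavy with probability at least $1/4$.
Let $J$ be the number of distinct heavy vertices drawn.
Just before the $j$th of them first appears, $p_S\ge(j-1)/(8\nu)$.
Hence $\bar H\ge J(J-1)/(16\nu)$, so $\E[J(J-1)]\le16\nu R$, and Jensen's inequality gives $\E[J]\le1+4\sqrt{\nu R}$.
At most $J+R$ draws are heavy.
Applying Lemma~\ref{lem:score} to the indicator of the heavy vertices yields
\[
\E[T]/4\le\E[J]+R\le R+1+4\sqrt{\nu R}.
\]
Each draw costs at most two queries.
\end{proof}

\subsection{Estimating Edge Count via a Greedy Matching}
Algorithm~\ref{alg:edges} tries to build a matching with $\lceil1/\eps\rceil$ edges.
If it succeeds, then $\nu$ is large enough that Algorithm~\ref{alg:recapture} is affordable.
If it gets stuck, the matched vertices $C$ probably meet most edges.
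We then give an edge one point for each endpoint in $C$, and remove the double count of an edge inside $C$ once that edge has been seen.

\begin{algorithm}[ht]
\caption{Estimating $m$}\label{alg:edges}
\begin{algorithmic}[1]
\Require Endpoint access to $G$; accuracy $0<\eps\le1$.
\State $L\gets\lceil1/\eps\rceil$, $\ell\gets20L$, $C\gets\varnothing$, $b\gets0$.
\Repeat
\State Draw $\ell$ edges. If any avoids $C$, add the endpoints of one such edge to $C$ and increment $b$.
\Until{$b=L$ or the last round added nothing}
\State If $b=L$, \Return $\Rec(4L^2)/2$.\label{line:large}
\State Query the degrees in $C$; $F\gets\varnothing$, $A\gets0$, $H\gets0$.
\For{$i=1,\dots,b\ell$}
\State $A\gets A+w(C)-|F|$; $e\gets\RE()$; $H\gets H+|e\cap C|-\Ind[e\in F]$.
\State If $e\subseteq C$, set $F\gets F\cup\{e\}$.
\EndFor
\State \Return $A/H$, or $0$ if $H=0$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
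\emph{Cost.}
The set $C$ consists of the endpoints of a matching of size $b$, and the first round always adds an edge.
So the final value of $b$ satisfies $1\le b\le\min\{\nu,L\}$.
Apart from line~\ref{line:large}, the algorithm makes $O(b\ell)=O(\min\{\nu/\eps,1/\eps^2\})$ queries.
The call in line~\ref{line:large} costs $O(L^2+L\sqrt\nu)$ in expectation.
It is made only if $\nu\ge L$, in which case this is also $O(L\nu)$.
The total is $O(Q_1(\nu,\eps))$, and the algorithm always halts.

\emph{Accuracy.}
If $b=L$, the output fails with probability at most $1/(4L^2\eps^2)\le1/4$, by Theorem~\ref{thm:recapture} and Chebyshev's inequality.

Let $u$ be the current fraction of edges that avoid $C$.
At most one round starts with any given value of $b$.
If it starts with $u>3b/\ell$, it adds nothing with probability $(1-u)^\ell\le e^{-3b}$.
Thus the probability of ending the first loop with $b<L$ and $u>3b/\ell$ is at most $\sum_{b\ge1}e^{-3b}<1/19$.

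Now fix an outcome of the first loop with $b<L$ and $u\le3b/\ell$; in particular, $u<1/2$.
Put $T:=b\ell$ and $f_i(e):=|e\cap C|-\Ind[e\in F]$, with $F$ as it stands before the $i$th draw.
Since $\sum_{e\in E}f_i(e)=w(C)-|F|$, we have $\bar H=A/m$ in Lemma~\ref{lem:score}.
The score $f_i(e)$ is $0$ if $e$ avoids $C$, is $2$ if $e\subseteq C$ and $e\notin F$, and is $1$ otherwise.
Hence $\bar H\ge(1-u)T\ge T/2$.
The score $2$ occurs at most $\binom{2b}2\le2b^2$ times, and the score $0$ occurs $uT\le3b^2$ times in expectation.
Lemma~\ref{lem:score} with $c=1$ gives $\E[(H-\bar H)^2]\le5b^2$, so
\[
\Prob\bigl[|H-\bar H|>\eps T/4\bigr]\le\frac{80}{\eps^2\ell^2}\le\frac15 .
\]
Outside this event, $|H-\bar H|\le\eps\bar H/2$.
Then $H\ge\bar H/2>0$, and the output $m\bar H/H$ is within $\eps m$ of $m$.
The overall failure probability is at most $1/19+\max\{1/4,1/5\}<1/3$.
\end{proof}

\section{Lower Bounds for Edge Count Estimation}\label{sec:edge-lower}
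\paragraph{Lower bound strategy.}
Each of our hard families consists of graphs $G_x\in\mathcal G_{\le k}$ on a common vertex set, indexed by $x\in\{0,1\}^N$ with $N\ge1$.
The graphs are presented with uniformly random vertex labels, and any advice given to the algorithm is the same for all $x$.
Write $|x|$ for the number of ones in $x$.

\begin{lemma}\label{lem:bits}
Suppose that $\theta(G_x)=\theta_0+\Delta|x|$ with $\Delta\ne0$, and let $q>0$ be real.
Assume that for every $x$:
\begin{enumerate}
\item[(i)] $12\eps\,\theta(G_x)\le|\Delta|\sqrt N$;
\item[(ii)] a fixed randomized procedure, whose only access to $x$ is to read individual bits, generates $\lfloor q\rfloor$ independent uniform edges of $G_x$ with their endpoint degrees, and reads at most $N/12$ bits in expectation.
\end{enumerate}
Then any algorithm that $(1\pm\eps)$-estimates $\theta$ on this family has worst case expected query complexity $\tau\ge q/6$.
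\end{lemma}
\begin{proof}
Choose $x$ uniformly, generate the list in (ii), and use it to answer the algorithm's first $\lfloor q\rfloor$ queries.
Let $B$ be the event that the algorithm attempts more than $q$ queries or the procedure reads more than $N/2$ bits.
By Markov's inequality, $\Prob[B]\le\tau/q+1/6$.

Outside $B$, condition on the bits read and on the random choices of the procedure and the algorithm.
This fixes the output and leaves $U\ge N/2$ unread bits, which are still independent and fair.
By (i), the output is accurate only if their sum lies in a fixed interval of length $\sqrt N/6\le\sqrt U/4$.
An interval of length $\lambda$ contains at most $\max\{1,2\lambda\}$ integers, so this one contains at most $\max\{1,\sqrt U/2\}$.
Each value of the sum has probability at most $2^{-U}\binom U{\lfloor U/2\rfloor}\le\min\{1/2,1/\sqrt U\}$.
The output is therefore accurate with conditional probability at most $1/2$.

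It follows that $2/3\le\Prob[B]+(1-\Prob[B])/2$.
So $\Prob[B]\ge1/3$, and $\tau\ge q/6$.
\end{proof}

For the rest of this section, let $\eps\le1/48$ and $D:=\lfloor1/(24\eps)\rfloor$, so that $D\ge2$ and $D=\Theta(1/\eps)$.

\subsection{Stars with Joined Centers}\label{sec:ports}
\paragraph{Construction.}
Start with $a:=\min\{k,D\}\ge2$ disjoint stars, each having $D$ leaves.
For each of the $N:=\binom a2$ pairs $\{u,v\}$ of centers, reserve one star edge at $u$ and one at $v$.
Since $a-1\le D$, this can be done without reserving an edge twice.
If $x_{uv}=1$, replace the two reserved edges by the edge $\{u,v\}$, leaving their leaves isolated.

The centers cover all edges, so $\nu\le k$.
Every center has degree $D$, and every other nonisolated vertex has degree $1$.
Moreover $m=aD-|x|$, and (i) holds because $12\eps m\le a/2\le\sqrt N$.

\paragraph{Generating the samples.}
Choose one of the $aD$ original star edges uniformly, and read its bit if it is reserved.
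If it was not replaced, output it.
If it was replaced by $\{u,v\}$, output $\{u,v\}$ with probability $1/2$, and otherwise try again.

A trial outputs each edge of $G_x$ with probability $1/(aD)$.
It succeeds with probability at least $1/2$ and reads a bit with probability $2N/(aD)$.
By Wald's identity, a sample reads at most $4N/(aD)$ bits in expectation.
So (ii) holds with $q=aD/48$, and Lemma~\ref{lem:bits} gives the lower bound $\Omega(\min\{k/\eps,1/\eps^2\})$.

\subsection{Matchings of Random Size}\label{sec:matching}
\paragraph{Construction.}
Suppose that $k\ge2D^2$.
Put $N:=D^2$, $b:=\lfloor k/(2N)\rfloor\ge1$, and $m_0:=bN\in[k/4,k/2]$.
Let $G_x$ be a matching with $m=m_0+b|x|\le k$ edges, padded with isolated vertices to $2k$ vertices.
Condition (i) holds because $12\eps m\le24\eps bD^2\le b\sqrt N$.

\paragraph{Generating the samples.}
Every endpoint has degree $1$.
Suppose that $r\le m_0$ distinct edges have appeared so far.
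With probability $r/m$, the next sample is a uniformly random one of them.
Otherwise, since the labels are random, it is a uniformly random pair of unused labels.
So all we need is a coin of bias
\[
\frac rm=\frac r{m_0}\cdot\frac N{N+|x|}.
\]
Toss a coin of bias $r/m_0$, which requires no reading, and report tails if it shows tails.
Otherwise repeat the following trial until it reports a result.
With probability $1/2$, report heads; with probability $1/2$, read a uniformly random bit of $x$ and report tails if that bit is $1$.

These trials end in heads with probability $\frac{1/2}{1/2+|x|/(2N)}=\frac N{N+|x|}$, as required.
They read at most $\sum_{j\ge1}2^{-j}=1$ bit in expectation.
Take $q:=\sqrt{Nm_0/6}\le m_0$.
Since $r\le i-1$ before the $i$th sample, the expected number of bits read is at most
\[
\sum_{1\le i\le q}\frac{i-1}{m_0}\le\frac{q^2}{2m_0}=\frac N{12}.
\]
Lemma~\ref{lem:bits} gives the lower bound $\Omega(D\sqrt k)=\Omega(\sqrt k/\eps)$.

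\begin{proof}[Proof of Theorem~\ref{thm:edge-lb}]
If $k<2D^2$, then $Q_1(k,\eps)=O(\min\{k/\eps,1/\eps^2\})$, and Section~\ref{sec:ports} applies.
If $k\ge2D^2$, then $Q_1(k,\eps)=O(\sqrt k/\eps)$, and Section~\ref{sec:matching} applies.
In both families, $n$ does not depend on $x$.
\end{proof}

\section{Algorithm for Degree Moment Estimation}\label{sec:moment-upper}
Put $P_s:=\sum_v(p_v)^s=M_s/W^s$.
Isolated vertices play no role in this section and are omitted from all sums.
Algorithm~\ref{alg:moment} first computes a number $K$ that stands in for $\nu$, and then runs a single estimator once.
All its steps use fresh samples.

\begin{algorithm}[ht]
\caption{Estimating $M_s$}\label{alg:moment}
\begin{algorithmic}[1]
\Require Endpoint access to $G$; accuracy $0<\eps\le1$; $s\ge2$.
\State $\widetilde W\gets\Rec(100)$; $e\gets\RE()$; let $d_e$ be the larger endpoint degree of $e$.
\State $K\gets100\widetilde W/d_e$, \ $q\gets\lceil100s\,Q_s(K,\eps)\rceil$, \ $R\gets\min\{q,\lceil50/\eps^2\rceil\}$.\label{line:scale}
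\State $\widehat W\gets\Rec(R)$.
\State Draw $q$ fair endpoint samples, let $S$ be the set of vertices drawn, and query their degrees.
\State Draw $q$ more fair endpoint samples $X_1,\dots,X_q$ and query their degrees.
\State \Return $\displaystyle\widehat M:=\sum_{v\in S}(d_v)^s+\frac{\widehat W}q\sum_{i=1}^q(d_{X_i})^{s-1}\Ind[X_i\notin S]$.
\end{algorithmic}
\end{algorithm}

\subsection{The Moment Estimator}
\begin{lemma}\label{lem:mse}
Conditional on any value of $K$ with $K^{s-1}\ge1/P_s$, we have $\E[(\widehat M/M_s-1)^2]\le\eps^2/25$.
\end{lemma}
\begin{proof}
Put $Z:=\widehat W/W$, and let $Y$ be the average of the $q$ terms $(p_{X_i})^{s-1}\Ind[X_i\notin S]$.
Given $S$, these terms are independent, with first and second moments
\[
\mu:=\sum_{v\notin S}(p_v)^s,\qquad\sigma:=\sum_{v\notin S}(p_v)^{2s-1}.
\]
In particular, $\mu^2\le\sigma$ and $\mu\le P_s$.
The normalized error is
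\[
(\widehat M-M_s)/W^s=ZY-\mu=Z(Y-\mu)+\mu(Z-1).
\]
The variable $Z$ is independent of $(S,Y)$, and Theorem~\ref{thm:recapture} gives $\E[Z]=1$ and $\Var[Z]\le1/R\le1$.
The cross term therefore vanishes in expectation.
Using $1/R\le1/q+\eps^2/50$, we obtain
\begin{equation}\label{eq:mse}
\E\bigl[(ZY-\mu)^2\mid S\bigr]\le\frac{2\sigma}q+\frac{\mu^2}R\le\frac{3\sigma}q+\frac{\eps^2P_s^2}{50}.
\end{equation}

By the definition of $Q_s$, there is an $a\in\{s-1,2s-2\}$ with $Q_s(K,\eps)^{a+1}=K^a/\eps^2$.
Since $z^ae^{-z}\le a^a\le(2s)^a$ for $z\ge0$, we have $\Prob[v\notin S]\le e^{-qp_v}\le(2s/(qp_v))^a$. Thus
\[
\frac{\E[\sigma]}{P_s^2}\le\Bigl(\frac{2s}q\Bigr)^a\,\frac{\sum_v(p_v)^{2s-1-a}}{P_s^2}\le\Bigl(\frac{2sK}q\Bigr)^a.
\]
The last step holds because the second factor in the middle is $1/P_s$ for $a=s-1$ and $1/P_s^2$ for $a=2s-2$.
Finally, $q^{a+1}\ge(100s)^{a+1}K^a/\eps^2$.
Averaging~\eqref{eq:mse} over $S$ and dividing by $P_s^2$ gives
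\[
\E\bigl[(\widehat M/M_s-1)^2\bigr]\le\frac{3(2sK)^a}{q^{a+1}}+\frac{\eps^2}{50}\le\frac{3\eps^2}{100s}+\frac{\eps^2}{50}\le\frac{\eps^2}{25}.\qedhere
\]
\end{proof}

\subsection{Choosing the Parameters Without Advice}
\begin{lemma}\label{lem:scale}
The number $K$ satisfies $\E[K]\le400\nu$ and $\Prob[K^{s-1}\ge1/P_s]\ge23/25$.
\end{lemma}
\begin{proof}
The weights $1/d_e$ of the edges at any one vertex sum to at most $1$, and $C^\star$ meets every edge.
Hence $\sum_{e\in E}1/d_e\le2\nu$.
As $\widetilde W$ is unbiased and independent of the sampled edge, $\E[K]\le100W\cdot2\nu/m=400\nu$.

Next,
\[
\E[(d_e)^{s-1}]\le\frac1m\sum_{\{u,v\}\in E}\bigl((d_u)^{s-1}+(d_v)^{s-1}\bigr)=\frac{2M_s}W .
\]
By the inequalities of Markov and Chebyshev, each of the events $(d_e)^{s-1}\le50M_s/W$ and $\widetilde W\ge W/2$ fails with probability at most $1/25$.
When both hold,
\[
K^{s-1}\ge(50W/d_e)^{s-1}\ge50W^{s-1}/(d_e)^{s-1}\ge W^s/M_s=1/P_s.\qedhere
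\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Algorithm~\ref{alg:moment} always halts.
By Lemmas~\ref{lem:mse} and~\ref{lem:scale} and Markov's inequality, it fails with probability at most $2/25+1/25<1/3$.

Put $Q:=Q_s(\nu,\eps)\ge\sqrt\nu\ge1$.
The first line costs $O(\sqrt\nu)=O(Q)$ expected queries.
The function $Q_s(\cdot,\eps)$ is increasing and concave, so Jensen's inequality gives $\E[q]\le1+100s\,Q_s(400\nu,\eps)=O(sQ)$.
Given $K$, the steps after line~\ref{line:scale} cost $O(q+\sqrt{\nu R})$ in expectation.
To bound the last term, write
\[
Q=\nu\min\{(\nu\eps^2)^{-1/s},\ (\nu\eps^2)^{-1/(2s-1)}\}.
\]
If $\nu\eps^2\le1$, then $Q\ge\nu$, and $\sqrt{\nu R}\le\nu+q\le Q+q$.
Otherwise $Q\ge\nu(\nu\eps^2)^{-1/2}=\sqrt\nu/\eps$, and $\sqrt{\nu R}\le8\sqrt\nu/\eps\le8Q$.
The expected total is $O(sQ)$.
\end{proof}

\section{Lower Bounds for Degree Moment Estimation}\label{sec:moment-lower}
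One family covers all values of $k$ and $\eps$.
Put $\delta:=144\eps\le1$.

\paragraph{Construction of stars with merged leaves.}
Let $D,N,g$ be positive integers with $2\le g\le k$ and $Ng\le kD$.
Start with $k$ disjoint stars, each having $D$ leaves.
List the $kD$ leaves by cycling through the stars, and cut the first $Ng$ of them into $N$ consecutive groups of size $g$.
Since $g\le k$, the leaves in a group belong to different stars.
If $x_i=1$, reattach the $g$ edges of group $i$ to the first leaf of that group, leaving its other leaves isolated.

The resulting graph $G_x$ is simple, and its $k$ centers cover all edges, so $\nu\le k$.
Neither $n=k+kD$ nor $m=kD$ depends on $x$, while
\[
M_s=kD^s+kD+(g^s-g)|x|\le2kD^s+Ng^s .
\]
Condition (i) of Lemma~\ref{lem:bits} holds whenever
\begin{equation}\label{eq:params}
\delta\sqrt N\le2\qquad\text{and}\qquad\delta kD^s\le2g^s\sqrt N,
\end{equation}
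because then $12\eps M_s=\delta M_s/12\le g^s\sqrt N/2\le(g^s-g)\sqrt N$.

\paragraph{Generating the samples.}
Choose one of the $kD$ original star edges uniformly.
Its center has degree $D$.
If its leaf lies in group $i$, read $x_i$, which determines the other endpoint in $G_x$ and its degree.
If its leaf lies in no group, the edge is unchanged and the leaf has degree $1$.
A sample reads a bit with probability $Ng/(kD)$, so (ii) holds with $q=kD/(12g)$.

\begin{proof}[Proof of Theorem~\ref{thm:moment-lb}]
Put $y:=k\delta^2$. We choose the parameters in two ways.
\begin{itemize}
\item If $y\ge4$, take $D:=1$, $N:=\lfloor\delta^{-2}\rfloor$, and $g:=\lceil y^{1/s}\rceil$.
Then $2\le g\le2y^{1/s}\le y\le k$ and $Ng\le y/\delta^2=k$.
Also $1/2\le\delta\sqrt N\le1$, so $2g^s\sqrt N\ge y/\delta=\delta k$, and~\eqref{eq:params} holds.
Here $q\ge ky^{-1/s}/24$.
\item If $y<4$, take $g:=2$, $D:=\lfloor(4/y)^{1/(2s-1)}\rfloor\ge1$, and $N:=\lfloor kD/2\rfloor\ge kD/4$.
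Since $yD^{2s-1}\le4$, we have $\delta^2N\le yD/2\le2$ and $(\delta kD^s)^2=yD^{2s-1}\cdot kD\le16N\le g^{2s}N$.
So~\eqref{eq:params} holds.
Here $q\ge ky^{-1/(2s-1)}/48$.
\end{itemize}
In both cases $q\ge Q_s(k,\delta)/48\ge Q_s(k,\eps)/(48\cdot144)$.
Lemma~\ref{lem:bits} completes the proof.
\end{proof}

\section{Conclusion}
We have derived all four theorems of Fan and Shin from two elementary tools: the second moment of a sum of adaptive scores, and the fluctuation of a sum of unread bits.
The proofs never use that $s$ is an integer, so Theorems~\ref{thm:moment} and~\ref{thm:moment-lb} hold for all real $s\ge2$.

\paragraph{Future work.}
We have not addressed the two questions left open in~\cite{FS}, namely the optimal dependence on the failure probability and bounds for individual graphs that are finer than $\nu$.

\end{document}
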